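\documentclass[12pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\newtheorem*{lemC}{Lemma C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[minimal graphs]{Bernstein's theorem for minimal graphs with arbitrary boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two minimal graphs with the same boundary values over an unbounded plane domain $D$. Nothing is assumed about these values or about the growth of the graphs. We prove that if the graphs are tangent at one point, then they coincide. This holds when $D$ is convex, and also when the complement of $D$ is connected and unbounded and $D$ has no deep pockets. Thus the solutions of any Dirichlet problem in $D$ depend on at most three parameters, as entire solutions do. For domains with finitely many such ends the number of parameters is finite.
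\vskip .1truein
\noindent {\bf keywords.} minimal surface, maximal surface, harmonic mapping, Dirichlet problem
\end{abstract}
\maketitle

\section{Introduction}

Let $u$ and $v$ be solutions of the minimal surface equation
\begin{equation}\label{mse}
\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0
\end{equation}
in an unbounded domain $D\subset\CC$, with
\begin{equation}\label{bv}
u(z)-v(z)\to0\quad\text{as $z$ tends to any finite point of }\p D.
\end{equation}
We ask how many solutions can share their boundary values in this way. For the Laplace equation, a finite dimensional answer requires a growth condition of Phragm\'en--Lindel\"of type, as the functions $\operatorname{Im}z^n$ in the upper half plane show. For (\ref{mse}) in the whole plane no such condition is needed, by Bernstein's theorem \cite{Bernstein}.

\begin{thmA}
Solutions of \eqref{mse} in $\CC$ are affine. Equivalently, two entire minimal graphs which are tangent at one point coincide.
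\end{thmA}

With zero boundary values the equation also restricts its own solutions. Nitsche \cite[p.~256]{Nitsche} showed that there is no nontrivial solution when $D$ lies in a sector of opening less than $\pi$. For large domains Weitsman \cite{Weitsman} proved the following.

\begin{thmB}
Suppose that $D$ is bounded by a Jordan arc and contains a sector of opening $\lambda>\pi$. Then a positive solution of \eqref{mse} which vanishes on $\p D$ has order of growth at most $\pi/\lambda$.
\end{thmB}

Tkachev \cite{Tkachev} proved that a solution with zero boundary values has at most three nodal domains, and Li and Wu \cite{LiWu} recently obtained the bound two conjectured by Meeks. Lundberg and Weitsman \cite[Problem 1]{LW} asked whether one domain can carry more than one positive solution. On convex domains, the solutions have been classified for linear boundary values by Edelen and Wang \cite{EW}, and for perturbations of these by Jiang, Wang and Zhu \cite{JWZ}.

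Much less is known for general boundary values. Collin \cite{Collin} showed that uniqueness can fail. Collin and Krust \cite{CK} proved that the difference of two distinct solutions grows at least logarithmically, and Mazet \cite{Mazet} proved a uniqueness theorem for bounded conjugate functions. These results do not limit the size of the set of all solutions.

We shall show that the second form of Theorem A holds for arbitrary boundary values. Let $d(z)$ be the infimum of the lengths of paths in $D$ from a fixed point to $z$. We use the following condition on $D$.
\begin{itemize}
\item[(P)] \emph{There are a constant $K>1$ and arbitrarily large $R$ for which the set $\{d>KR\}$ lies in a single component of $\{d>R\}$.}
\end{itemize}
It says that $D$ has one end and, along some sequence of scales, no pocket much deeper than its distance from the base point. It holds if $d(z)\le C(1+|z|)$ and $D\cap\{|z|>R\}$ is connected for arbitrarily large $R$. In particular it holds for sectors of every opening up to $2\pi$ and for unbounded convex domains other than strips. It also holds for the region above a Lipschitz graph.

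Our main result is the following.

\begin{thm}\label{main}
Let $D$ be an unbounded plane domain. Suppose that $D$ is convex, or that $\CC\setminus D$ is connected and unbounded and $D$ satisfies {\rm(P)}. If $u$ and $v$ satisfy \eqref{mse} and \eqref{bv}, and
$$
u(z_0)=v(z_0),\qquad \nabla u(z_0)=\nabla v(z_0)
$$
at some point $z_0\in D$, then $u\equiv v$.
\end{thm}

Thus, whatever the boundary values, $u\mapsto(u(z_0),\nabla u(z_0))$ maps the set of all solutions injectively into $\RR^3$. The condition on the gradients cannot be dropped. In the plane slit along the negative axis, the functions $cy$ all vanish on the boundary and on the positive axis.

For domains with several ends we have

\begin{thm}\label{ends}
Suppose that $\CC\setminus D$ has $m<\infty$ components. Suppose also that, for some compact set $B$, the set $D\setminus B$ has $N<\infty$ unbounded components, each of which is simply connected, different from $\CC$, and satisfies {\rm(P)}. If $u\not\equiv v$ satisfy \eqref{mse} and \eqref{bv}, then every zero of $u-v$ in $D$ has order at most $N+m/2$.
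\end{thm}

Both theorems come from a statement about maximal graphs, that is, solutions of
\begin{equation}\label{max}
\operatorname{div}\frac{\nabla\psi}{\sqrt{1-|\nabla\psi|^2}}=0,\qquad|\nabla\psi|<1.
\end{equation}
Let $\psi_1,\psi_2$ be solutions in $D$. By a \emph{tract} we mean a component of $\{\psi_2-\psi_1>c\}$ or of $\{\psi_2-\psi_1<c\}$, for some real $c$, whose closure in $\CC$ is contained in $D$.

\begin{thm}\label{tracts}
Let $D\ne\CC$ be an unbounded simply connected domain satisfying {\rm(P)}. Then two solutions of \eqref{max} in $D$ cannot have three pairwise disjoint tracts.
\end{thm}

The pair $0$, $y/2$ in the slit plane has two disjoint tracts, so Theorem \ref{tracts} is sharp.

The proof rests on a maximum principle for the Lorentz distance between two maximal graphs. With it, the Denjoy--Carleman--Ahlfors method shows that three tracts force growth of order at least $3$ in a conformal parameter. On the other hand, a univalent harmonic mapping grows with order at most $3$. A separate argument excludes the case of equality.

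The upper bound $3$ uses the estimate $|a_2|\le5/2$ conjectured by Clunie and Sheil-Small. Its general case is taken from the recent preprint \cite{A2}. When $D$ is close-to-convex, which covers all the examples listed after (P), the earlier result \cite{WLZ} is enough for Theorems \ref{main} and \ref{tracts}. A weaker form of Theorem \ref{ends} which is independent of \cite{A2} is given at the end of the paper.

\section{Preliminaries}

Let $u$ satisfy (\ref{mse}). Its conjugate function $\psi$ is defined locally by
\begin{equation}\label{conj}
d\psi=\frac{u_x\,dy-u_y\,dx}{\sqrt{1+|\nabla u|^2}},
\end{equation}
and satisfies (\ref{max}) (cf. \cite{Calabi}). The graph $S$ of a solution of (\ref{max}) is a spacelike surface of zero mean curvature for the metric
$$
\langle\cdot,\cdot\rangle=dx^2+dy^2-dt^2.
$$
We regard functions on $D$ as functions on $S$. Then $x$, $y$ and $\psi$ are harmonic on $S$, while $y^2$ and $|z|^2$ have strictly positive Laplacian.

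As usual, $S_H^0$ is the class of sense preserving univalent harmonic mappings
$$
F=h+\ol g,\qquad h(\xi)=\xi+a_2\xi^2+\cdots,\qquad g(\xi)=b_2\xi^2+\cdots
$$
of the unit disk. We shall use three known results.

\begin{lemA}
If $F\in S_H^0$, then $|a_2|\le5/2$ and $|b_2|\le1/2$.
\end{lemA}

The bound for $b_2$ is in \cite{CS}. The bound for $a_2$ is proved in \cite{A2}, and for close-to-convex images in \cite{WLZ}. We apply it only to mappings onto affine images of $D$. By the standard renormalization (see \cite[Chapter 6]{Duren}), Lemma A gives
\begin{equation}\label{bloch}
(1-|\xi|^2)\,|h''(\xi)/h'(\xi)|\le8.
\end{equation}
In particular, $S_H^0$ is locally uniformly bounded.

The next lemma is a case of Makarov's inequality \cite[Theorem 8.9]{Pommerenke}.

\begin{lemB}
If $\beta$ is analytic in the unit disk, $\beta(0)=0$ and $(1-|\xi|^2)|\beta'(\xi)|\le L$, then
$$
\frac1{2\pi}\int_0^{2\pi}|\beta(\rho e^{i\theta})|^4\,d\theta\le2L^4\Big(\log\frac1{1-\rho^2}\Big)^2\qquad(0<\rho<1).
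$$
\end{lemB}

Let $H$ be the right half plane and $H_r=H\cap\{|\zeta|<r\}$. The following is Carleman's estimate in the form given in \cite[p.~116]{Tsuji}.

\begin{lemC}
Let $U\subset H$ be a domain, $\zeta_0\in U$, and $r>4|\zeta_0|$. Let $\Theta(\rho)$ be the angular measure of $U\cap\{|\zeta|=\rho\}$. Then the harmonic measure at $\zeta_0$ of $\{|\zeta|=r\}$, relative to the component of $U\cap H_r$ containing $\zeta_0$, is at most
$$
C\exp\Big(-\pi\int_{2|\zeta_0|}^{r/2}\frac{d\rho}{\rho\,\Theta(\rho)}\Big),
$$
where $C$ is an absolute constant.
\end{lemC}

\subsection*{The parametrization}
Let $D$ be as in Theorem \ref{tracts}, and let $S$ be a maximal graph over $D$. A conformal parametrization of $S$, followed by projection, is a univalent harmonic mapping $f$ onto $D$. We take $f$ to be sense preserving. Univalent harmonic mappings of $\CC$ are affine and $D\ne\CC$, so we may take $H$ as the parameter domain. Since $d$ is unbounded, we may also arrange that $d\circ f$ is unbounded in every neighborhood of $\zeta=\infty$.

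For $r>0$ define the real $2\times2$ matrix $A(r)$ and the mapping $F_r$ by
\begin{equation}\label{renorm}
A(r)=r\,Df(r),\qquad f(r\zeta)=f(r)+A(r)F_r(\zeta)\quad(\zeta\in H).
\end{equation}
As a function of $\xi=(\zeta-1)/(\zeta+1)$, the mapping $F_r/2$ belongs to $S_H^0$. Let $a_2,b_2$ be its coefficients. If $F_r=h+\ol g$ in the variable $\zeta$, then
$$
h'(1)=1,\quad g'(1)=0,\quad h''(1)=a_2-1,\quad g''(1)=b_2 .
$$
For $s>0$ we have $A(rs)=sA(r)DF_r(s)$. Differentiation at $s=1$ gives
$$
rA'(r)=A(r)Q(r),\qquad\text{where}\quad Q(r)z=a_2z+\ol{b_2z}.
$$
By Lemma A, $Q(r)$ has operator norm at most $3$ and trace at most $5$. Hence $r^{-3}\|A(r)\|$ is nonincreasing, and as $r\to\infty$,
\begin{equation}\label{growth}
r^{-3}\|A(r)\|\to\kappa\in[0,\infty),\qquad \det A(r)=O(r^5).
\end{equation}
Let $\Phi$ be analytic in $H$ with $\re\Phi=\re f$. By (\ref{renorm}), $\Phi(r\zeta)$ differs by a constant from $\ol\lambda h+\lambda g$ for some $\lambda\ne0$. Therefore
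\begin{equation}\label{Phi}
\Big|1+\frac{r\Phi''(r)}{\Phi'(r)}\Big|=\big|a_2+(\lambda/\ol\lambda)\,b_2\big|\le3\qquad(r>0).
\end{equation}

\begin{lemma}\label{size}
For each sufficiently large $R$ as in {\rm(P)} there is $r=r(R)$ such that $d\le KR$ on $f(H_r)$. If $\kappa>0$, we can take $r=cR^{1/3}$ with a constant $c>0$. If $\kappa=0$, we can arrange that $r/R^{1/3}\to\infty$.
\end{lemma}

\begin{proof}
Let $F=h+\ol g\in S_H^0$ and $\rho_k=1-e^{-k}$. By (\ref{bloch}) and Lemma B, the set of $\theta$ with $|\log h'(\rho_ke^{i\theta})|>k/2$ has measure at most $Ck^{-2}$. Also, $\log h'$ changes by a bounded amount along each radius between $\rho_k$ and $\rho_{k+1}$. So, given $\eta>0$, we have
$$
|h'(\rho e^{i\theta})|\le C_\eta(1-\rho)^{-1/2}\qquad(0\le\rho<1)
$$
for all $\theta$ outside a set of measure $\eta$. Since $|g'|<|h'|$, the images of these radii have length at most $4C_\eta$.

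We apply this to $F_r/2$ with a fixed small $\eta$. We obtain two hyperbolic geodesics in $H$, from the point $r$ to points of $i[r,2r]$ and $-i[r,2r]$, whose images under $f$ have length at most $C\|A(r)\|$. Together they form a crosscut $\Gamma_r$, which lies in $\{r\le|\zeta|\le2r\}$ and separates $H_r$ from $\infty$. For $r\ge1$,
$$
\sup_{\Gamma_r}d\circ f\le C+\int_1^r\|A(s)\|\frac{ds}s+C\|A(r)\|.
$$
The right side is $O(r^3)$, and it is $o(r^3)$ if $\kappa=0$. We can therefore choose $r$ of the stated size with $d\le R$ on $f(\Gamma_r)$.

By (P), the set $\{d>KR\}$ then lies on one side of $f(\Gamma_r)$. Since $d\circ f$ is unbounded near $\infty$, this is not the side containing $f(H_r)$.
\end{proof}

The next lemma deals with mappings of maximal growth.

\begin{lemma}\label{extremal}
Suppose that $\kappa>0$. Let $\Omega_1,\Omega_2,\Omega_3$ be disjoint subdomains of $D$, let $p_i\in\Omega_i$, and let $r_n\to\infty$. Let $G_{i,n}$ be the component of $\Omega_i\cap f(H_{r_n})$ containing $p_i$. For $|\theta|<\pi/2$ put
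$$
\delta_{i,n}(\theta)=r_n^{-3}\dist\big(f(r_ne^{i\theta}),\CC\setminus\Omega_i\big)\quad\text{if }f(r_ne^{i\theta})\in\p G_{i,n},
$$
and $\delta_{i,n}(\theta)=0$ otherwise. Then, along a subsequence, $\delta_{i,n}\to0$ pointwise for at least two values of $i$.
\end{lemma}

\begin{proof}
Put $f_n(\zeta)=r_n^{-3}f(r_n\zeta)$. By (\ref{renorm}) and (\ref{growth}),
\begin{equation}\label{ray}
|f(se^{i\theta})|\le C_\theta s^3\qquad(s\ge1,\ |\theta|<\pi/2).
\end{equation}
Along a subsequence, $r_n^{-3}A(r_n)$ tends to a matrix of rank one, and $F_{r_n}$ and $f_n$ converge locally uniformly. The limit $X$ of $f_n$ takes its values in a line. By (\ref{ray}), $X(s)\to0$ as $s\to0^+$. After a rotation of the $z$ plane, $X$ is therefore real valued.

Write $X=\re\Psi$ with $\Psi$ analytic. By (\ref{Phi}), $r^{-2}|\Phi'(r)|$ is nonincreasing. Since $r|\Phi'(r)|$ is the length of the first row of $A(r)$, its limit is $\kappa$. Thus $|\Psi'(s)|=\kappa s^2$ for $s>0$. It follows that $1+s\Psi''(s)/\Psi'(s)$ has real part $3$. By (\ref{Phi}) its modulus is at most $3$, so it equals $3$. Hence
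$$
X(\zeta)=\re(\alpha\zeta^3)\qquad\text{for some }\alpha\ne0 .
$$
By (\ref{ray}), the convergence $f_n\to X$ is also uniform on each segment $\{se^{i\theta}:1/r_n\le s\le L\}$, with $\theta$ and $L$ fixed.

The functions $\dist(z,\CC\setminus r_n^{-3}\Omega_i)$ are $1$-Lipschitz and tend to $0$ at $z=0$. Along a further subsequence they converge locally uniformly, say to $\Delta_i$. Put
$$
I_i=\{x\in\RR:\Delta_i(x)>0\}.
$$
These sets are disjoint and do not contain $0$. If $x\in I_i$, then $r_n^{-3}\Omega_i$ contains a fixed disk about $x$ for all large $n$.

We claim that $X$ cannot have the signs $-,+,-$ on three rays of arguments $\theta_1<\theta_2<\theta_3$ if some $I_i$ contains a point $x<0$. Suppose that it does. Let $\zeta_1$ and $\zeta_3$ be the points of the first and third rays where $X=x$. For large $n$, the segment from $f(r_n\zeta_1)$ to $f(r_n\zeta_3)$ lies in $\Omega_i$. Form a closed curve $\Lambda\subset H$ from the preimage of this segment, the radial segments $[3e^{i\theta_1},r_n\zeta_1]$ and $[3e^{i\theta_3},r_n\zeta_3]$, and the arc of $|\zeta|=3$ between them. On $\Lambda$ we have $\re f\le o(r_n^3)$.

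Using the crosscut $\Gamma_1$ of the preceding proof, choose a fixed path in $H_3$ from $\p H$ to $3e^{i\theta_2}$ on which $f$ is bounded. Continue it radially to $r_ne^{i\theta_2}$. On the whole path $\re f\ge-o(r_n^3)$, so it misses the preimage of the segment, where $\re f=(x+o(1))r_n^3$. It therefore crosses $\Lambda$ exactly once, and $\Lambda$ winds around $r_ne^{i\theta_2}$. By the maximum principle, $\re f(r_ne^{i\theta_2})\le o(r_n^3)$. This contradicts $X(e^{i\theta_2})>0$ and proves the claim. The same argument applies with all signs reversed.

If $\alpha$ is not real, then $X$ has both sign patterns $-,+,-$ and $+,-,+$ in $H$. All the $I_i$ are then empty, and the lemma follows. Otherwise we may assume that $\alpha>0$, after a rotation by $\pi$. Then all the $I_i$ lie in $(0,\infty)$, and $X>0$ exactly when $|\arg\zeta|<\pi/6$.

Suppose that $i\ne k$ and that neither $\delta_{i,n}(\theta')$ nor $\delta_{k,n}(\theta)$ tends to $0$. Then $x=X(e^{i\theta'})\in I_i$ and $X(e^{i\theta})\in I_k$. By symmetry we may assume that $0<x<X(e^{i\theta})$. The arc
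$$
\gamma=\{\zeta\in H:|\zeta|\le1,\ X(\zeta)=x\}
$$
is compact in $H$, and it separates $e^{i\theta}$ from $0$ in $\ol{H_1}$. For large $n$ we have $f(r_n\gamma)\subset\Omega_i$, so $G_{k,n}$ misses $f(r_n\gamma)$. As $G_{k,n}$ is connected and contains $p_k$, the point $f(r_ne^{i\theta})$ is not on its boundary. Thus $\delta_{k,n}(\theta)=0$ for all large $n$, a contradiction.
\end{proof}

\subsection*{The distance between two maximal graphs}
Let $\Omega$ be a tract of $\psi_1,\psi_2$. After adding a constant, and interchanging the indices if necessary, we may assume that
$$
\varphi=\psi_2-\psi_1>0\ \text{ in }\Omega,\qquad\varphi=0\ \text{ on }\p\Omega .
$$
Let $S_1,S_2$ be the two graphs. Since $|\nabla\psi_j|<1$,
\begin{equation}\label{lip}
\varphi(z)\le2\dist(z,\p\Omega)\qquad(z\in\Omega).
\end{equation}
For $p,q\in\ol\Omega$ put $T=T(p,q)=\psi_2(q)-\psi_1(p)$. Let $\mathcal P$ be the open set of pairs $(p,q)$ such that the segment $[p,q]$ lies in $\Omega$ and $T>|p-q|$. Define
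$$
\sigma(p,q)=T^2-|p-q|^2\quad\text{on }\mathcal P,\qquad\sigma=0\quad\text{elsewhere}.
$$
In particular $\sigma(p,p)=\varphi(p)^2$. If $(p,q)\in\mathcal P$, the gradient bounds give
\begin{equation}\label{defect}
\varphi(z)\ge T-|p-q|\qquad(z\in[p,q]).
\end{equation}
It follows that
\begin{equation}\label{crude}
\sigma(p,q)\le2T\min\{\varphi(p),\varphi(q)\}\qquad\text{on }\mathcal P .
\end{equation}
By (\ref{defect}), a finite limit of pairs on which $\sigma$ is bounded away from $0$ belongs to $\mathcal P$. So $\sigma$ is continuous on $\ol\Omega\times\ol\Omega$.

The next lemma is the main point. Matching tangent planes by a reflection is a familiar device in two-point maximum principles (see \cite{Brendle}) and in Neel's coupling of Brownian motions on minimal surfaces \cite{Neel}.

\begin{lemma}\label{twopoint}
Let $(p,q)\in\mathcal P$. Let $a$ and $b$ be positive $C^2$ functions near $p$ and $q$ respectively, with $\Delta_{S_1}a(p)\le0$ and $\Delta_{S_2}b(q)<0$. Then $\sigma/(ab)$ does not have a local maximum at $(p,q)$.
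\end{lemma}

\begin{proof}
Suppose that it does. After multiplying $a$ by a constant, $\sigma-ab$ has a local maximum equal to $0$. Let $V=(q,\psi_2(q))-(p,\psi_1(p))$, so that $\sigma=-\langle V,V\rangle$, and put $\nu=V/\sqrt\sigma$. For vectors $e$ tangent to $S_1$ and $e'$ tangent to $S_2$ at the two points, the first derivatives give
$$
2\langle V,e\rangle=b\,da(e),\qquad-2\langle V,e'\rangle=a\,db(e').
$$
Since $ab=\sigma$, we obtain
\begin{equation}\label{first}
da(e)\,db(e')=-4\langle\nu,e\rangle\langle\nu,e'\rangle .
\end{equation}

The reflection $\mathcal Re'=e'+2\langle e',\nu\rangle\nu$ is a Lorentz isometry. So the tangent plane of $S_1$ and the reflected tangent plane of $S_2$ are spacelike, and they contain a common line. Choose orthonormal bases $e_1,e_2$ and $e_1',e_2'$ of the tangent planes with $e_1=\mathcal Re_1'$. Then $e_2$ and $\mathcal Re_2'$ are spacelike unit vectors in the Lorentz plane $e_1^\perp$. After changing the sign of $e_2'$ if necessary, $\langle e_2,\mathcal Re_2'\rangle\ge1$.

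For $k=1,2$, move the two points simultaneously along the geodesics with velocities $e_k$ and $e_k'$. Add the two second derivatives of $\sigma-ab$. The acceleration terms cancel because both mean curvatures vanish. By (\ref{first}), the sum is
\begin{align*}
&\sum_{k=1}^2\big(-2\langle e_k'-e_k,e_k'-e_k\rangle-2\,da(e_k)\,db(e_k')\big)-b\,\Delta_{S_1}a-a\,\Delta_{S_2}b\\
&\qquad=4\sum_{k=1}^2\big(\langle e_k,\mathcal Re_k'\rangle-1\big)-b\,\Delta_{S_1}a-a\,\Delta_{S_2}b>0 .
\end{align*}
This is impossible at a maximum.
\end{proof}

\begin{lemma}\label{oneside}
Let $G\subset\Omega$ be a bounded domain on which $\psi_2\le M$, where $M>0$. Let $U$ be continuous on $\ol G$ and harmonic on $S_2$ over $G$, with $U=\varphi$ on $\p G$. Then
$$
\sigma(p,q)\le2\,(2M-\psi_1(p))\,U(q)\qquad((p,q)\in\mathcal P,\ q\in\ol G).
$$
\end{lemma}

\begin{proof}
Choose $C$ so that $\chi=C-|z|^2>0$ on $\ol G$, and let $\e>0$. Put $a=2M-\psi_1$ and $b=2U+\e\chi$. For the pairs in question $a(p)\ge T+M$, so $\sigma/a(p)\le2\varphi(q)$ by (\ref{crude}). Hence the supremum $L$ of $\sigma/(ab)$ over these pairs is finite. It suffices to show that $L\le1$.

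Suppose that $L>1$, and take a maximizing sequence $(p_n,q_n)$ with $q_n\to q$. Since $b>2\varphi$ on $\p G$, we have $q\in G$. By Lemma \ref{twopoint}, $p_n$ has no finite limit point. So $p_n\to\infty$, and $T_n=T(p_n,q_n)\to\infty$. We may assume that
$$
p_n/|p_n|\to e,\qquad T_n-|p_n-q_n|\to\delta .
$$
Since $a(p_n)=T_n+O(1)$, we find that $2\delta=Lb(q)>0$.

Let $q'\in G$ with $|q'-q|<\delta/4$. By (\ref{lip}) and (\ref{defect}), the segment $[p_n,q']$ lies in $\Omega$ for large $n$. Moreover,
$$
T(p_n,q')-|p_n-q'|\to\ell(q'):=\delta+\psi_2(q')-\psi_2(q)+e\cdot(q'-q)>0 .
$$
Thus $(p_n,q')\in\mathcal P$ for large $n$, and $\sigma(p_n,q')/a(p_n)\to2\ell(q')$. It follows that $Lb-2\ell\ge0$ near $q$, with equality at $q$. But $\ell$ is harmonic on $S_2$ and $\Delta_{S_2}b<0$, which is a contradiction.
\end{proof}

Replacing $(\psi_1,\psi_2)$ by $(-\psi_2,-\psi_1)$ gives the corresponding statement with the two surfaces interchanged. We now combine the two estimates.

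Let $f_1,f_2$ be the harmonic mappings associated with $S_1,S_2$, and fix $p_0\in\Omega$. For large $r_1,r_2$, let $G_j$ and $G_j'$ be the components containing $p_0$ of
$$
\Omega\cap f_j(H_{r_j})\qquad\text{and}\qquad\Omega\cap f_j(H_{r_j/2}),
$$
respectively. Let $\omega_j$ be the harmonic measure of $\p G_j'\setminus\p\Omega$ in $G_j'$, taken on $S_j$. Put
$$
\mu_j=\int\varphi\big(f_j(r_je^{i\theta})\big)\,d\theta ,
$$
where the integral is over those $\theta\in(-\pi/2,\pi/2)$ for which $f_j(r_je^{i\theta})\in\p G_j$.

\begin{lemma}\label{product}
If $G_1\cup G_2$ is bounded, and $|\psi_1|\le M$ and $|\psi_2|\le M$ there, then
$$
\varphi(p_0)^2\le6M\max\{\mu_1,\mu_2\}\,\omega_1(p_0)\,\omega_2(p_0).
$$
\end{lemma}

\begin{proof}
The domains $G_j$ and $G_j'$ have compact closure in $D$. Their boundaries consist of analytic arcs and have no isolated points, by the strong maximum principle for $\varphi$. So they are regular for the Dirichlet problem. Let $U_j$ be harmonic on $S_j$ over $G_j$, with boundary values $\varphi$.

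The function $U_j\circ f_j$, extended by zero, is subharmonic in the disk $|\zeta|<r_j$. By the Poisson formula, $U_j\le\mu_j$ on $G_j'$. Since $U_j$ vanishes on $\p\Omega$, it follows that $U_j\le\mu_j\omega_j$ in $G_j'$. Lemma \ref{oneside} and its counterpart now give
\begin{equation}\label{faces}
\sigma(p,q)\le6M\min\{\mu_1\omega_1(p),\ \mu_2\omega_2(q)\}
\end{equation}
for $p\in\ol{G_1'}\cap\Omega$ and $q\in\ol{G_2'}\cap\Omega$.

Let $\chi=C-|z|^2$ be positive on $\ol{G_1}\cup\ol{G_2}$. For $\e>0$ consider
$$
\frac{\sigma(p,q)}{(\omega_1(p)+\e\chi(p))\,(\omega_2(q)+\e\chi(q))}\qquad\text{on }\ol{G_1'}\times\ol{G_2'} .
$$
This function is continuous, with value $0$ when $p$ or $q$ lies on $\p\Omega$. By Lemma \ref{twopoint}, its positive maximum is attained with $p\in\p G_1'\setminus\p\Omega$ or $q\in\p G_2'\setminus\p\Omega$. There $\omega_1(p)=1$ or $\omega_2(q)=1$. By (\ref{faces}), the maximum is at most $6M\max\{\mu_1,\mu_2\}$. We take $p=q=p_0$ and let $\e\to0$.
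\end{proof}

\section{Proof of Theorem \ref{tracts}}

\begin{proof}
Suppose that $\Omega_1,\Omega_2,\Omega_3$ are disjoint tracts, at levels $c_1,c_2,c_3$. Put $\varphi_i=|\psi_2-\psi_1-c_i|$ and fix $p_i\in\Omega_i$. Let $R\to\infty$ through values as in (P). For $j=1,2$, let $\kappa_j$ and $r_j=r_j(R)$ be given by (\ref{growth}) and Lemma \ref{size} for $f_j$. In what follows, $C$ denotes constants independent of $R$.

On $f_1(H_{r_1})\cup f_2(H_{r_2})$ we have $d\le KR$. So this set is bounded, and $|\psi_1|+|\psi_2|\le CR$ on it. Lemma \ref{product} therefore applies to each tract with $M=CR$. Writing $\mu_{j,i}$ and $\omega_{j,i}$ for the quantities belonging to $\Omega_i$, we obtain
\begin{equation}\label{each}
\varphi_i(p_i)^2\le CR\,\max\{\mu_{1,i},\mu_{2,i}\}\,\omega_{1,i}(p_i)\,\omega_{2,i}(p_i),\qquad\mu_{j,i}\le CR .
\end{equation}

For fixed $j$, the three domains $f_j^{-1}(\Omega_i)$ are disjoint in $H$. Their angular measures satisfy $\sum_i\Theta_i(\rho)\le\pi$, and hence $\sum_i1/\Theta_i(\rho)\ge9/\pi$. By Lemma C,
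\begin{equation}\label{dca}
\prod_{i=1}^3\omega_{j,i}(p_i)\le Cr_j^{-9}\qquad(j=1,2).
\end{equation}
Multiplying the three inequalities (\ref{each}) and using (\ref{dca}), we get
\begin{equation}\label{final}
0<\prod_{i=1}^3\varphi_i(p_i)^2\le C\Big(\frac R{r_1^3}\Big)^3\Big(\frac R{r_2^3}\Big)^3\prod_{i=1}^3\frac{\max\{\mu_{1,i},\mu_{2,i}\}}R .
\end{equation}
Every factor on the right is bounded. We show that one of them tends to $0$ along a subsequence.

\vskip .1truein
{\bf Case 1:} $\kappa_j=0$ for some $j$.

Then $R/r_j^3\to0$ by Lemma \ref{size}.

\vskip .1truein
{\bf Case 2:} $\kappa_1>0$ and $\kappa_2>0$.

Now $r_j^3$ is a constant multiple of $R$. We apply Lemma \ref{extremal} to $f_1$, and then along the resulting subsequence to $f_2$. The integrand defining $\mu_{j,i}$ is at most $CR$. By (\ref{lip}) it is also at most $2r_j^3\delta_{i,n}(\theta)$, where $\delta_{i,n}$ is formed with $f_j$. By bounded convergence, for each $j$ we have $\mu_{j,i}=o(R)$ for at least two values of $i$. Hence there is an $i$ for which both $\mu_{1,i}$ and $\mu_{2,i}$ are $o(R)$.

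\vskip .1truein
In either case (\ref{final}) is contradicted.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{ends}}

\begin{proof}[Proof of Theorem \ref{ends}]
Suppose that $w=u-v$ has a zero of order $n$ at $z_0$. Let $w^*$ be the difference of the conjugate functions (\ref{conj}), defined locally up to a constant. Then $\nabla w^*$ is the rotation by $\pi/2$ of $\mathcal A\nabla w$. Here $\mathcal A$ is the mean of the Hessian of $\sqrt{1+|\cdot|^2}$ over the segment $[\nabla v,\nabla u]$, and is positive definite.

Thus $W=w+iw^*$ is locally quasiregular. It is nowhere locally constant, since $w$ is real analytic. By Sto\"ilow's theorem \cite[Section 5.5]{AIM}, near each $p\in D$ there is a topological coordinate $\eta$, vanishing at $p$, in which
\begin{equation}\label{chart}
W=W(p)+\eta^k .
\end{equation}
At $z_0$ we have $k=n$. Indeed, after a linear change of variable, the leading Taylor terms of $w$ and $w^*$ are, up to a positive factor, conjugate harmonic polynomials of degree $n$.

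So $2n$ arcs on which $dw^*=0$ issue from $z_0$, and $w$ increases and decreases on them alternately. Using (\ref{chart}), continue each arc as far as possible with $dw^*=0$ and $|w|$ strictly increasing.

Each resulting curve tends to $\infty$. By (\ref{bv}) it cannot accumulate on $\p D$. Suppose that it accumulates at $p\in D$, so that $w\to w(p)$ monotonically along it. In the chart (\ref{chart}), each passage across a fixed annulus about $p$ changes $w$ by a definite amount, because $w^*$ is constant during the passage. The curve therefore converges to $p$, and it can be continued. This is a contradiction.

The curves are simple, and they meet only at $z_0$. This is clear for two curves on which $w$ has opposite signs. If two curves with the same sign met, they would form a Jordan curve through $z_0$ enclosing the beginning of a curve with the opposite sign. That curve could not reach $\infty$.

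The $2n$ curves divide the plane into $2n$ sectors, each a Jordan domain on the sphere. Each component of $\CC\setminus D$ lies in one sector. So at least $2n-m$ sectors have their closures in $D$. On such a sector $\Sigma$, the function $w^*$ is single valued and nonconstant, and it is constant on $\p\Sigma$. After adding a constant and possibly changing sign, $w^*=0$ on $\p\Sigma$ and $w^*>0$ somewhere in $\Sigma$.

By (\ref{chart}), $w^*$ attains no maximum in $\Sigma$. So we can choose $c$ with $0<c<\sup_\Sigma w^*$ such that $w^*<c$ on the compact set $B\cap\ol\Sigma$. Any component of $\Sigma\cap\{w^*>c\}$ is then unbounded, and its closure lies in one unbounded component $E$ of $D\setminus B$. It is a tract for the conjugate functions of $u$ and $v$ in $E$.

We have found at least $2n-m$ disjoint tracts. By Theorem \ref{tracts}, each $E$ contains at most two of them. Hence $2n-m\le2N$.
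\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u\not\equiv v$, so that $u-v$ has a zero of finite order $n\ge2$. If $\CC\setminus D$ is connected and unbounded, then $D$ is simply connected. If (P) also holds, Theorem \ref{ends} with $B=\emptyset$ and $m=N=1$ gives $n\le3/2$, a contradiction. This covers all unbounded convex domains except the plane, where Theorem A applies, and strips.

Let $D=\{|y|<1\}$. Since $2n-2>0$, the preceding proof yields a tract $\Omega$ lying in $\{|x|>1\}$, and we may assume that $x>1$ in $\Omega$. We use the notation of Section 2.

Given $(p,q)\in\mathcal P$, let $z$ minimize $|p-z|+|z-q|$ over $\CC\setminus\Omega$. The segments from $p$ and $q$ to $z$ lie in $\Omega$ except for $z$ itself, and $\psi_1(z)=\psi_2(z)$. Hence $T\le|p-z|+|z-q|$. So $\Omega$ contains the interior of the ellipse with foci $p,q$ and major axis $T$. The minor axis of this ellipse is $\sqrt\sigma$, and therefore $\sigma\le4$.

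The function $a=x+1-y^2$ is at least $1$ on $\ol\Omega$ and tends to $\infty$ there. It has negative Laplacian on both graphs. Thus $\sigma(p,q)/(a(p)a(q))$ attains a positive maximum in $\mathcal P$, contrary to Lemma \ref{twopoint}.
\end{proof}

\begin{remark}
The finiteness in Theorem \ref{ends} does not depend on \cite{A2}. The classical bound $|a_2|<49$ \cite[Section 6.3]{Duren} gives Lemma \ref{size} with $r=cR^{1/49.5}$. For $k$ disjoint tracts, (\ref{each}) and Lemma C give
$$
1\le CR^{2k}(r_1r_2)^{-k^2},
$$
so $k\le49$. The zeros of $u-v$ then have order at most $(49N+m)/2$.

Condition (P) enters only through Lemma \ref{size}. We do not know whether Theorem \ref{main} holds for every domain bounded by a Jordan arc. Nor do we know whether a three parameter family of solutions occurs for some $D\ne\CC$ covered by that theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A2} \emph{A proof of the Clunie--Sheil-Small conjecture $|a_2|\le5/2$ for normalized univalent harmonic maps}, preprint, arXiv:2612.42600.

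\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ. Press, 2009.

\bibitem{Bernstein} S. Bernstein, \emph{\"Uber ein geometrisches Theorem und seine Anwendung auf die partiellen Differentialgleichungen vom elliptischen Typus}, Math. Z. 26 (1927), 551--558.

\bibitem{Brendle} S. Brendle, \emph{Two-point functions and their applications in geometry}, Bull. Amer. Math. Soc. 51 (2014), 581--596.

\bibitem{Calabi} E. Calabi, \emph{Examples of Bernstein problems for some nonlinear equations}, Proc. Sympos. Pure Math. 15 (1970), 223--230.

\bibitem{CS} J. Clunie and T. Sheil-Small, \emph{Harmonic univalent functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. 9 (1984), 3--25.

\bibitem{Collin} P. Collin, \emph{Deux exemples de graphes de courbure moyenne constante sur une bande de $\RR^2$}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990), 539--542.

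\bibitem{CK} P. Collin and R. Krust, \emph{Le probl\`eme de Dirichlet pour l'\'equation des surfaces minimales sur des domaines non born\'es}, Bull. Soc. Math. France 119 (1991), 443--462.

\bibitem{Duren} P. Duren, \emph{Harmonic mappings in the plane}, Cambridge Univ. Press, 2004.

\bibitem{EW} N. Edelen and Z. Wang, \emph{A Bernstein-type theorem for minimal graphs over convex domains}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022), 749--760.

\bibitem{JWZ} G. Jiang, Z. Wang and J. Zhu, \emph{Stability of Bernstein type theorem for the minimal surface equation}, arXiv:2201.06443.

\bibitem{LiWu} Y. Li and Y. Wu, \emph{Disjoint minimal graphs with zero boundary values}, arXiv:2612.11276.

\bibitem{LW} E. Lundberg and A. Weitsman, \emph{On the growth of solutions to the minimal surface equation over domains containing a halfplane}, arXiv:1311.3334.

\bibitem{Mazet} L. Mazet, \emph{A uniqueness result for maximal surfaces in Minkowski 3-space}, arXiv:math/0603163.

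\bibitem{Neel} R. W. Neel, \emph{Brownian motion and the parabolicity of minimal graphs}, arXiv:0810.0669.

\bibitem{Nitsche} J. C. C. Nitsche, \emph{On new results in the theory of minimal surfaces}, Bull. Amer. Math. Soc. 71 (1965), 195--270.

\bibitem{Pommerenke} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Tkachev} V. G. Tkachev, \emph{Disjoint minimal graphs}, Ann. Global Anal. Geom. 35 (2009), 139--155.

\bibitem{Tsuji} M. Tsuji, \emph{Potential theory in modern function theory}, Maruzen, 1959.

\bibitem{WLZ} X.-T. Wang, X.-Q. Liang and Y.-L. Zhang, \emph{Precise coefficient estimates for close-to-convex harmonic univalent mappings}, J. Math. Anal. Appl. 263 (2001), 501--509.

\bibitem{Weitsman} A. Weitsman, \emph{A sharp bound for the growth of minimal graphs}, arXiv:2008.10195.

\end{thebibliography}

\end{document}
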